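# Optimal Almost Contact Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every almost contact metric structure on a closed manifold of dimension at least three is shown to be a uniform limit of harmonic ones, each of which is, up to signs, the only absolute minimizer of energy for its own metric. In particular every homotopy class contains a harmonic structure. The same is true of $H$-structures for every closed connected subgroup $H$ of the orthogonal group, and the minimizers satisfy the parametric $h$-principle. The proof rests on approximating the Dirichlet form of an arbitrary metric connection by those of Levi-Civita connections. On the other hand, the metrics for which no smooth almost contact structure is an absolute minimizer are also dense.

*Keywords:* harmonic section, almost contact metric structure, $H$-structure, energy minimizer, $h$-principle, energy gap.

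## 1. Introduction

Vergara-Diaz and Wood [19] proposed that the best almost contact structures on a Riemannian manifold should be sought among the critical points of the vertical energy. These *harmonic* structures belong to a theory [20] which applies to any reduction of the structure group to a closed subgroup $H$ of the orthogonal group.

The known examples depend on special geometry. Those of [19] include Sasakian manifolds, certain hypersurfaces, and 3-manifolds with a non-hyperbolic geometric structure. Others come from restrictions on the intrinsic torsion [10], and absolute minimizers have been identified by Bochner formulas under curvature hypotheses [4, 10].

General analytic methods have not produced smooth solutions. For almost complex structures, He [13] obtained minimizers which may be singular in codimension three. The gradient flow [15] can blow up, and on flat tori there are homotopy classes in which the infimum of energy is not attained [9]. Recently Fadel and Loubeau [8] found harmonic representatives of some classes of almost Hermitian structures on 6-tori. This leaves a basic question: which manifolds, and which homotopy classes, carry a harmonic structure, or better, one of least energy?

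We show that they all do. *On a closed manifold of dimension at least three, every almost contact metric structure is a uniform limit of smooth structures, each of which minimizes energy among all the structures compatible with its own metric, uniquely up to signs* (Corollary 4.4). The corresponding statement holds for every closed connected $H$, and for any closed $H$ the harmonic $H$-structures are uniformly dense (Theorem 4.3). For connected $H$ the space of these minimizers has the weak homotopy type of the space of all $H$-structures (Theorem 4.5).

The closest precedent is the theorem of Eells and Ferreira [7], that in dimensions at least three a homotopy class of maps has a harmonic representative after a conformal change of the domain metric. Their argument does not transfer to $H$-structures, because a change of metric also changes the connection by which energy is measured. We turn this dependence to advantage.

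In §2 we attach a Dirichlet form to any metric connection and potential, and compute its coefficients when the torsion is skew. In §3 we prove that each such form is a limit in norm of the forms of Levi-Civita connections, modulo a term which adds only a constant to the energy (Theorem 3.5). In §4 this is applied to a connection for which the given structure is parallel.

The method of adding one oscillation at a time is that of Nash [18] and Gromov [11], and the integration by parts in Lemma 2.2 is the div-curl argument [17]. The potential produced in Lemma 3.1 is analogous to the effective stress of high-frequency gravitational waves [5]. Connections with torsion were obtained as limits of Levi-Civita connections, in a different sense, by Kupferman and Maor [14].

We do not decide whether a prescribed metric always admits a harmonic structure. For minimizers, however, a change of metric cannot be avoided. In §5 we show that on every closed almost contact or almost complex manifold of dimension at least three, the metrics with a gap between the smooth and the Sobolev infima of energy are uniformly dense (Theorem 5.1). He [13] asked when such a gap occurs.

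## 2. Dirichlet Forms

Throughout, $M$ is a closed connected manifold of dimension $r\geq3$, $G=O(r)$, and $H\subset G$ is a closed subgroup. An $H$-structure is a principal $H$-subbundle of the frame bundle $\mathrm{Fr}(M)$, or equivalently a section of $\mathrm{Fr}(M)/H$. We call it *connected* if its total space is connected, which is automatic when $H$ is.

Give $Z=G/H$ the normal homogeneous metric. The compact group $\Gamma=N_G(H)/H$ acts freely and isometrically on $Z$, commuting with $G$. The $H$-fixed points of $Z$ form the orbit $\Gamma z_0$ of the base point. By the theorem of Moore and Schlafly [16], a compact Riemannian manifold with an isometric action of a compact Lie group embeds isometrically and equivariantly in an orthogonal representation. We therefore regard $Z$ as the orbit of $z_0$ in an orthogonal $G$-module $W$.

Fix a Euclidean vector bundle $\mathcal E\to M$ isomorphic to $TM$, and let $\mathcal Z\subset\mathcal W$ be the associated bundles with fibres $Z\subset W$. A *coframe* is an isomorphism $e\colon TM\to\mathcal E$. It determines a metric $g_e$, whose Levi-Civita connection we regard as a connection $\nabla^e$ in $\mathcal E$. The $H$-structures with metric $g_e$ correspond to the sections $s$ of $\mathcal Z$. The harmonic ones are the critical points of the *energy*:
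$$E_e(s)=\int_M|\nabla^es|^2\,\mathrm{vol}_e .$$

**2.1 Example.** For almost contact structures $r=2n+1$ and $H=U(n)$. We may take $s=(\tfrac12\phi,\sqrt{3/2}\,\xi)$, for then, in agreement with [19, (2-4), (3-1)]:
$$|\nabla s|^2=\tfrac14|\bar\nabla J|^2+2|\nabla\xi|^2. \tag{2-1}$$
Here $J$ is the restriction of $\phi$ to $\xi^\perp$, and $\bar\nabla$ is the projected connection. The group $\Gamma$ consists of the four sign changes $(\pm\phi,\pm\xi)$.

We identify $\Lambda^2\mathcal E$ with the skew-symmetric endomorphisms by $\beta v=\iota_v\beta$, so that $\Lambda^2\mathcal E$ acts on $\mathcal W$. A *potential* is a smooth section $U$ of $S^2(\Lambda^2\mathcal E)$. It defines a symmetric bilinear form on $\mathcal W$, by linear extension of $\beta^2(u,v)=\langle\beta u,\beta v\rangle$.

A *triple* $\tau=(e,\nabla,U)$ consists of a coframe, a metric connection in $\mathcal E$, and a potential. Its *Dirichlet form* is:
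$$q_\tau(u,v)=\int_M\big(\langle\nabla u,\nabla v\rangle+U(u,v)\big)\,\mathrm{vol}_e .$$
Since $\Gamma$ acts by $G$-equivariant isometries, every section $s$ of $\mathcal Z$ satisfies:
$$q_\tau(\gamma s,\gamma s)=q_\tau(s,s),\qquad\gamma\in\Gamma. \tag{2-2}$$

Let $\mathrm{Cas}=\sum_{a<b}(\varepsilon_a\wedge\varepsilon_b)^2$, where $\{\varepsilon_a\}$ is any orthonormal frame of $\mathcal E$. The function $\mathrm{Cas}(z,z)$ is constant on $Z$. We call a triple *Riemannian* if it has the form $(e,\nabla^e,c\,\mathrm{Cas})$ with $c\in C^\infty(M)$. In that case $q_\tau(s,s)-E_e(s)$ is independent of $s$.

Fix $p>r$, and Sobolev norms $\|\cdot\|_{1,\ell}$ on the sections of $\mathcal W$. Writing $\ell'$ for the conjugate exponent, put:
$$\|q\|=\max_{\ell=2,\,p}\ \sup_{u,v\neq0}\frac{|q(u,v)|}{\|u\|_{1,\ell}\,\|v\|_{1,\ell'}} .$$
We give the set of triples the pseudometric $\sup|e-e'|+\|q_\tau-q_{\tau'}\|$.

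**Definition.** A triple is *attainable* if it is a limit of Riemannian triples.

A limit of attainable triples is attainable. To recognize limits we work in a chart, with an orthonormal frame $\{\varepsilon_a\}$ of $\mathcal E$ and the summation convention. Write $e=e^a\otimes\varepsilon_a$, let $\{e_a\}$ be the frame dual to $\{e^a\}$, and let $\mathrm{vol}_e=\mu\,dx$. A differential form is identified with the $\Lambda\mathbb R^r$-valued function given by its components relative to $\{e^a\}$, and $\partial_i$ differentiates these components.

Let $k^i\in\mathbb R^r$ correspond to $dx^i$, and put:
$$Y^i=\mu k^i,\qquad y=\partial_iY^i .$$
Since $|\det(Y^1,\dots,Y^r)|=\mu^{r-1}$, a coframe may be specified by its vectors $Y^i$. If $\nabla=d+A$ and $A_a=A(e_a)$, the integrand of $q_\tau$ with respect to $dx$ is:
$$\mu\langle k^i,k^j\rangle\langle\partial_iu,\partial_jv\rangle+\langle\partial_iu,F^iv\rangle+\langle F^iu,\partial_iv\rangle+V(u,v),$$
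where:
$$F^i=\langle Y^i,\varepsilon_a\rangle A_a,\qquad V=\mu\Big(\sum_aA_a^2+U\Big). \tag{2-3}$$
Given $e$, any coefficients $F,V$ arise from a unique pair $\nabla,U$.

Now consider coefficients which depend on a parameter $\delta\to0$ and are supported in a fixed compact subset $K$ of the chart. Call a coefficient of type $F$ (resp. $V$) *negligible* if it has the form
$$\partial_jb^{ij}+O(\delta)\ \text{ with }\ b^{ij}=-b^{ji}\qquad\big(\text{resp. }\ \partial_ib^i+O(\delta)\big),$$
where $b=O(\delta)$ is supported in $K$. All these bounds are in the uniform norm.

**2.2 Lemma.**

(a) *Suppose that $\tilde\tau$ agrees with $\tau$ outside $K$, that $\tilde e=e+O(\delta)$, and that $\tilde F-F$ and $\tilde V-V$ are negligible. Then $\tilde\tau\to\tau$.*

(b) *Let $f(x,t)$ be supported in $K\times\mathbb R$, and $2\pi$-periodic with mean zero in $t$. Suppose that $f$ and its first $x$-derivatives are bounded uniformly in $\delta$. Then $\lambda\delta\, f(x,\lambda x^1)$ is negligible for any $\lambda=\lambda(\delta)$, provided that $f^1=0$ if $f$ is of type $F$.*

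*Proof.* (a) Integrate by parts. The second derivatives of $u$ and $v$ cancel because $b^{ij}$ is skew, leaving:
$$|q_{\tilde\tau}(u,v)-q_\tau(u,v)|\leq C\delta\int_K(|u|+|\partial u|)(|v|+|\partial v|)\,dx .$$

(b) Let $\hat f=\int_0^tf\,dt$, which is periodic, and evaluate it at $t=\lambda x^1$. For type $V$ take $b^1=\delta\hat f$. For type $F$ take $b^{i1}=-b^{1i}=\delta\hat f^i$. Set all other components equal to zero. ∎

For a 3-form $T$ on $M$, define $\nabla^{e,T}_X=\nabla^e_X+\iota_XT$. Let $\mathrm{Alt}\colon S^2\Lambda^2\to\Lambda^4$ be the linear map $\beta^2\mapsto\beta\wedge\beta$, and abbreviate $\iota_a=\iota_{e_a}$.

The next result is modelled on the Lichnerowicz formula with torsion [3]. It shows that, apart from divergences, derivatives of the coframe enter $F$ and $\mathrm{Alt}\,V$ only through $y$ and a single 3-form.

**2.3 Proposition.** *For the triple $(e,\nabla^{e,T},U)$, put $B=T-\frac12e^a\wedge de^a$ and $\Omega=\mathrm{Alt}\,U+2\,dT$. Then:*

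(a) $A_a=de^a+\iota_aB$;

(b) $F^i=\partial_j(\mu\,k^i\wedge k^j)+y\wedge k^i+\iota_{Y^i}B$;

(c) $\mathrm{Alt}\,V=-2\,\partial_i(Y^i\wedge B)+2\,y\wedge B+\mu\,\iota_aB\wedge\iota_aB+\mu\,\Omega$.

*Proof.* (a) It suffices to treat $T=0$. Then $A_a(e_b,e_c)=\langle\nabla_{e_a}e_b,e_c\rangle$, and since there is no torsion:
$$de^a(e_b,e_c)=-A_b(e_c,e_a)-A_c(e_a,e_b).$$
Thus $de^a=A_a-\iota_a(e^b\wedge A_b)$. Wedging with $e^a$ gives $e^a\wedge de^a=-2\,e^b\wedge A_b$, so $e^b\wedge A_b=B$.

(b) The $(b,c)$-component of $\langle Y^i,\varepsilon_a\rangle de^a$ is $-\mu[e_b,e_c]^i$. That of $\partial_j(\mu k^i\wedge k^j)$ is:
$$\partial_j(\mu e_b^ie_c^j-\mu e_c^ie_b^j)=-\mu[e_b,e_c]^i-(y_be_c^i-y_ce_b^i).$$
Now use (a) and (2-3).

(c) We have $de^a\wedge de^a=2\,dT-2\,dB$ and $dB=k^i\wedge\partial_iB+de^a\wedge\iota_aB$. Hence by (a):
$$A_a\wedge A_a=2\,dT-2\,k^i\wedge\partial_iB+\iota_aB\wedge\iota_aB .$$
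Add $\mathrm{Alt}\,U$ and multiply by $\mu$. ∎

## 3. Approximation by Levi-Civita Connections

We enlarge the class of triples known to be attainable in five steps. Each step is an induction on the number of terms in a tensor field on $M$, where each term has a specified form in some chart, with a compactly supported coefficient $f$. The inductive hypothesis always covers *all* coframes, and a tensor field on $M$ is transferred to $\mathcal E$ by whichever coframe is in use.

In each inductive step we work in the chart of the last term, with the following conventions. The compactly supported function $\chi$ equals $1$ on the support of $f$. The frame $\{\varepsilon_a\}$ is obtained from $k^1,\dots,k^r$ by the Gram-Schmidt process, so that $e^1\wedge\dots\wedge e^j$ is a multiple of $dx^1\wedge\dots\wedge dx^j$. A tilde marks data depending on $\delta$, expressed in the same frame $\{\varepsilon_a\}$; components not mentioned are unchanged. Finally $t=x^1/\delta$ in Lemma 3.1, and $t=x^1/\delta^2$ thereafter.

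**3.1 Lemma.** *If $(e,\nabla,U)$ is attainable and $\mathrm{Alt}\,U'=0$, then $(e,\nabla,U+U')$ is attainable.*

*Proof.* We first show that $(e,\nabla^e,c\,\mathrm{Cas}+S)$ is attainable whenever $S$ is a sum of terms $\beta^2$ with $\beta=f\,dx^1\wedge dx^2$. Assume this for $S$. Write the next such form as $\beta=h\,dx^1\wedge e^2$, and put:
$$\tilde e^2=(1+\sqrt2\,\delta h\sin t)\,e^2 .$$
Then $\tilde B=B+O(\delta)$. By Proposition 2.3(a), $\tilde A_2=A_2+\sqrt2\cos t\,\beta+O(\delta)$, and $\tilde A_a=A_a+O(\delta)$ for $a\neq2$. Therefore:
$$\tilde F^i-F^i=\sqrt2\cos t\,\langle Y^i,\varepsilon_2\rangle\beta+O(\delta),$$
$$\tilde V-V=\mu\big(2\sqrt2\cos t\;A_2\cdot\beta+2\cos^2t\;\beta^2\big)+O(\delta).$$
Since $\langle Y^1,\varepsilon_2\rangle=0$, Lemma 2.2 shows that the attainable triples $(\tilde e,\nabla^{\tilde e},c\,\mathrm{Cas}+S)$ converge to $(e,\nabla^e,c\,\mathrm{Cas}+S+\beta^2)$. This completes the induction.

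Next, $\ker\mathrm{Alt}$ is spanned by the squares of decomposable 2-forms. This is the dual of the fact that an algebraic curvature tensor is determined by its sectional curvatures. At a given point, choose finitely many orthonormal bases such that the squares of their coordinate 2-forms $\beta_\nu$ span $\ker\mathrm{Alt}$. Averaging over these bases expresses $\mathrm{Cas}$ as a combination of all the $\beta_\nu^2$ with positive coefficients.

Extend the $\beta_\nu$ with constant coefficients in a chart. Near the point we then have $\mathrm{Cas}=\sum c_\nu\beta_\nu^2$ and $U'=\sum u_\nu\beta_\nu^2$, with $c_\nu,u_\nu$ smooth and $c_\nu>0$. Take a finite partition of unity $\sum\psi^2=1$ subordinate to such neighbourhoods. For a large constant $L$:
$$U'+L\,\mathrm{Cas}=\sum_{\psi,\nu}\big(\psi\sqrt{u_\nu+Lc_\nu}\;\beta_\nu\big)^2 .$$
Hence $(e,\nabla^e,c\,\mathrm{Cas}+U')$ is attainable for all $e$ and $c$.

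Finally, take Riemannian triples converging to $(e,\nabla,U)$, and add $U'$ to each. The resulting triples are attainable, and converge to $(e,\nabla,U+U')$. ∎

**3.2 Lemma.** *The triple $(e,\nabla^{e,T},U)$ is attainable if $\Omega=\mathrm{Alt}\,U+2\,dT$ vanishes.*

*Proof.* For $T=0$ this follows from Lemma 3.1. Assume it for $T$, and let $\tau=(e,\nabla^{e,T+T'},U)$ have $\Omega=0$, where:
$$T'=f\,dx^1\wedge dx^2\wedge dx^3=h\,dx^1\wedge e^2\wedge e^3 .$$
Put:
$$\begin{pmatrix}\tilde e^2\\ \tilde e^3\end{pmatrix}=R\begin{pmatrix}e^2\\ e^3\end{pmatrix},\qquad R=\exp(\delta S),\qquad S=\begin{pmatrix}\chi\cos t&h\sin t\\ h\sin t&-\chi\cos t\end{pmatrix}.$$
Then $\tilde\mu=\mu$ and $\tilde Y^1=Y^1$. Since $t$ depends only on $x^1$, it follows that $\tilde y=y+O(\delta)$.

With a dot denoting $\partial/\partial t$, the matrix $R^{\mathsf T}\dot R-\delta^2S\dot S$ is symmetric modulo $O(\delta^3)$. The upper and lower off-diagonal entries of $S\dot S$ are $h$ and $-h$. Hence:
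$$\begin{aligned}\tilde e^a\wedge d\tilde e^a&=e^a\wedge de^a-\delta^{-2}(R^{\mathsf T}\dot R)_{bc}\,dx^1\wedge e^b\wedge e^c+O(\delta)\\&=e^a\wedge de^a-2T'+O(\delta).\end{aligned}$$

Let $\tilde\tau=(\tilde e,\nabla^{\tilde e,T},\tilde U)$ with $\tilde\Omega=0$; this is attainable by hypothesis. We have shown that $\tilde B=B+O(\delta)$, where $B$ belongs to $\tau$. By Proposition 2.3, both $\tilde F-F$ and $\mathrm{Alt}(\tilde V-V)$ are negligible.

Only $\mathrm{Alt}\,\tilde U$ has been prescribed, so we may choose $\tilde U$ to make $\tilde V-V$ orthogonal to $\ker\mathrm{Alt}$. Then $\tilde V-V$ is negligible, and $\tilde\tau\to\tau$. ∎

**3.3 Lemma.** *Every triple $(e,\nabla^{e,T},U)$ is attainable.*

*Proof.* Assume this for a given 4-form $\Omega$ and all $e,T$; the case $\Omega=0$ is Lemma 3.2. Let $\tau$ have 4-form $\Omega+dx^1\wedge D$, where $D=f\,dx^2\wedge dx^3\wedge dx^4$. Put:
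$$\rho=1+\delta\chi\cos t,\qquad\tilde Y^i=\rho Y^i,\qquad\tilde B=B-\delta\sin t\,D,\qquad\tilde\Omega=\Omega .$$
These equations determine $\tilde e$, $\tilde T$ and $\mathrm{Alt}\,\tilde U$, and the resulting triple $\tilde\tau$ is attainable by hypothesis. We have:
$$\tilde k^i=\rho^{-1/(r-1)}k^i,\qquad\tilde y=y-\delta^{-1}\chi\sin t\;Y^1+O(\delta). \tag{3-1}$$
Consequently:
$$\tilde y\wedge\tilde k^i-y\wedge k^i=-\delta^{-1}\chi\sin t\;\rho^{-1/(r-1)}\,Y^1\wedge k^i+O(\delta). \tag{3-2}$$
The leading term is odd in $t$ and vanishes when $i=1$. So $\tilde F-F$ is negligible, by Proposition 2.3(b) and Lemma 2.2(b). Also:
$$2\,\tilde y\wedge\tilde B-2\,y\wedge B=-2\delta^{-1}\chi\sin t\;Y^1\wedge B+2\sin^2t\;Y^1\wedge D+O(\delta).$$
The two explicit terms have mean $\mu\,dx^1\wedge D$, which accounts for the difference between the 4-forms of $\tau$ and $\tilde\tau$. Thus $\mathrm{Alt}(\tilde V-V)$ is negligible by Proposition 2.3(c). Choosing $\tilde U$ as in Lemma 3.2 gives $\tilde\tau\to\tau$. ∎

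By Lemma 3.3, the last paragraph of the proof of Lemma 3.1 now applies to every $U'$. Attainability is therefore a property of the pair $(e,\nabla)$ alone. From here on we choose $\tilde U$ so that $\tilde V=V$, and need only examine $F$.

We write the difference of two metric connections as a section of $TM\otimes\Lambda^2T^*M$, with $X\otimes\beta$ standing for $g_e(X,\cdot)\beta$. Such a term contributes $\mu X^i\beta$ to $F^i$. Its *trace* is the 1-form $\iota_X\beta$.

**3.4 Lemma.** *If $\Theta$ is trace-free then $(e,\nabla^{e,T}+\Theta)$ is attainable for all $e$ and $T$.*

*Proof.* The trace-free tensors are spanned by
$$\partial_l\otimes dx^i\wedge dx^j\qquad\text{and}\qquad(\partial_j+\partial_l)\otimes dx^i\wedge(dx^j-dx^l),$$
with $i,j,l$ distinct and not summed. After a linear change of coordinates, each of these is $\partial_3\otimes dx^1\wedge dx^2$. It therefore suffices to pass from $\Theta$ to $\Theta+\Theta'$, where $\Theta'=f\,\partial_3\otimes dx^1\wedge dx^2$.

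With $\rho$ as before, define $\tilde e$ and $\tilde T$ by:
$$\tilde Y^3=\rho\,(Y^3-2\delta f\sin t\;Y^2),\qquad\tilde Y^i=\rho Y^i\quad(i\neq3),\qquad\tilde B=B .$$
Then (3-1) still holds, except that $\tilde k^3=\rho^{-1/(r-1)}(k^3-2\delta f\sin t\,k^2)$. For $i=3$ this adds to (3-2) the term $2f\sin^2t\;Y^1\wedge k^2$. Its mean $\mu f\,k^1\wedge k^2$ is the contribution of $\Theta'$, and its oscillating part is negligible. The contribution of $\Theta$ changes by $O(\delta)$. Hence $(\tilde e,\nabla^{\tilde e,\tilde T}+\Theta)$ converges to $(e,\nabla^{e,T}+\Theta+\Theta')$. ∎

**3.5 Theorem.** *Every triple is attainable.*

*Proof.* Call the trace $\alpha$ of $\nabla-\nabla^e$ the trace of $(e,\nabla)$. Let $l_i=e(\partial_i)$, the basis dual to $\{k^i\}$. Since $\langle\nabla^e_{e_a}e_a,e_b\rangle=-\operatorname{div}e_b=-y_b/\mu$, we have:
$$\mu\,\alpha=F^il_i+y. \tag{3-3}$$

Assume that all pairs with a given trace $\alpha$ are attainable; the case $\alpha=0$ is Lemma 3.4. Let $(e,\nabla)$ have trace $\alpha+f\,dx^1$. With $\beta=\mu f\,k^3\wedge k^1$, put:
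$$\tilde Y^3=Y^3+\delta\chi\sin t\;Y^2,\qquad\tilde F^2=F^2+2\delta^{-1}\sin t\;\beta,\qquad\tilde F^3=F^3-\cos2t\;\beta .$$
Then $\tilde F-F$ is negligible. Moreover $\tilde\mu=\mu$, $\tilde y=y+O(\delta)$ and $\tilde l_2=l_2-\delta\chi\sin t\;l_3$, the other $l_i$ being unchanged.

Since $\beta l_2=0$ and $\beta l_3=\mu fk^1$, the right-hand side of (3-3) changes by:
$$-(2\sin^2t+\cos2t)\,\mu fk^1+O(\delta)=-\mu fk^1+O(\delta).$$
The new pair therefore has trace $\alpha+O(\delta)$. A further compactly supported change of order $\delta$ in $\tilde F$ makes its trace exactly $\alpha$. It is then attainable, and converges to $(e,\nabla)$. ∎

## 4. Optimal Structures

**Definition.** A smooth section $s_0$ of $\mathcal Z$ is *optimal for $\tau$* if there is $c>0$ such that every $W^{1,2}$ section $s$ of $\mathcal Z$ satisfies:
$$q_\tau(s,s)-q_\tau(s_0,s_0)\geq c\inf_{\gamma\in\Gamma}\|\gamma s-s_0\|_{1,2}^2. \tag{4-1}$$
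The $H$-structure $(e,s_0)$ is *optimal* if $s_0$ is optimal for $(e,\nabla^e,0)$, or equivalently for any Riemannian triple with coframe $e$.

An optimal structure is harmonic. It minimizes energy among all the structures with the same metric, whatever their homotopy class, and even among the singular ones. The only other minimizers are its images under $\Gamma$, which by (2-2) are unavoidable.

Fix a smooth section $s_0$. Let $Q$ be the corresponding $H$-bundle of frames of $\mathcal E$, and let $\nabla^0$ be induced by a connection in $Q$. The orthogonal splitting $\mathfrak g=\mathfrak h\oplus\mathfrak m$ gives $\Lambda^2\mathcal E=\mathfrak H\oplus\mathfrak M$. Put $U^0=\sum\beta_j^2$, where $\{\beta_j\}$ is an orthonormal frame of $\mathfrak H$.

**4.1 Lemma.** *If $Q$ is connected then $s_0$ is optimal for $(e,\nabla^0,U^0)$, for every $e$.*

*Proof.* Regard sections as $H$-equivariant maps $Q\to W$, so that $s_0$ is the constant $z_0$. The Dirichlet form $q$ of the triple is then a positive multiple of the ordinary Dirichlet integral of the Kaluza-Klein metric on $Q$. By the Poincaré inequality:
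$$\|s-w\|^2_{L^2}\leq C\,q(s,s),$$
where the mean value $w\in W$ of $s$ is fixed by $H$.

If $w$ lies in a fixed tubular neighbourhood of $Z$, its nearest point $z\in Z$ is unique. Hence $z$ is $H$-fixed, so $z\in\Gamma z_0$, and $|s-z|\leq2|s-w|$ pointwise. Otherwise $q(s,s)$ is bounded below by a positive constant, and we take $z=z_0$. In both cases $\|s-z\|^2_{L^2}\leq C\,q(s,s)$.

Choose $\gamma$ with $\gamma z=z_0$. The elements of $\Gamma$ are uniformly Lipschitz, and $|\nabla^0(\gamma s-s_0)|=|\nabla^0s|$. Therefore $\|\gamma s-s_0\|_{1,2}^2\leq C\,q(s,s)$. ∎

**4.2 Proposition.** *Suppose $s_0$ is optimal for $\tau$. Then every triple $\tau'$ sufficiently close to $\tau$ has an optimal section $\exp(a)s_0$, where $a$ is a smooth section of $\mathfrak M$ and $\|a\|_{1,p}\to0$ as $\tau'\to\tau$.*

*Proof.* Write $q=q_\tau$. Since $p>r$, multiplication $W^{1,p}\times W^{1,\ell}\to W^{1,\ell}$ is bounded for $\ell=p,2,p'$. For $q'$ in the closed linear span of the Dirichlet forms, and $a\in W^{1,p}(\mathfrak M)$, define a functional on $W^{1,p'}(\mathfrak M)$ by:
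$$\Phi(q',a)(b)=q'\big(\exp(a)s_0,\ \exp(a)\,b\,s_0\big).$$
The map $\Phi$ is smooth. It vanishes precisely when $\exp(a)s_0$ is a weak critical point of $q'$; in particular $\Phi(q,0)=0$.

The $H$-fixed vectors of $\mathfrak m$ define a finite-dimensional space $\mathfrak k$ of smooth sections of $\mathfrak M$, and $\mathfrak ks_0$ is the tangent space of $\Gamma s_0$. If $b\in\mathfrak k$ then $\exp(a)\exp(tb)s_0$ stays in a single $\Gamma$-orbit. By (2-2), $\Phi$ therefore takes values in the annihilator of $\mathfrak k$.

The derivative of $\Phi(q,\cdot)$ at $0$ is the Jacobi form:
$$\mathcal J(a,b)=q(as_0,bs_0)+q(s_0,abs_0).$$
This is symmetric, and comes from an elliptic operator of Laplace type with smooth coefficients. Applying (4-1) to $\exp(ta)s_0$ and letting $t\to0$ gives:
$$\mathcal J(a,a)\geq c'\operatorname{dist}_{L^2}(as_0,\mathfrak ks_0)^2,\qquad c'>0 .$$
Thus $\ker\mathcal J=\mathfrak k$. By elliptic $L^p$ theory, $\mathcal J$ maps the $L^2$-orthogonal complement of $\mathfrak k$ in $W^{1,p}$ isomorphically onto the annihilator of $\mathfrak k$.

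For $q'=q_{\tau'}$ near $q$, the implicit function theorem now gives a unique small $a\perp\mathfrak k$ with $\Phi(q',a)=0$, depending continuously on $q'$. The Euler-Lagrange system of $\tau'$ is semilinear and elliptic, with smooth coefficients and quadratic growth in the gradient. Its $W^{1,p}$ solutions are smooth by the usual bootstrap, because $p>r$. Hence $a$ is smooth.

It remains to prove optimality. Put:
$$\hat q(u,v)=q'(\exp(a)u,\exp(a)v).$$
Then $\|\hat q-q\|\to0$ as $\tau'\to\tau$, the form $\hat q$ satisfies (2-2), and $s_0$ is critical for both $q$ and $\hat q$.

Let $s$ be any $W^{1,2}$ section of $\mathcal Z$. After replacing $s$ by some $\gamma s$, we may assume by (4-1) that $v=s-s_0$ satisfies:
$$q(s,s)-q(s_0,s_0)\geq\tfrac12c\,\|v\|_{1,2}^2 .$$
Let $v^\perp$ be the component of $v$ normal to the fibre of $\mathcal Z$ at $s_0$. By criticality:
$$\hat q(s,s)-\hat q(s_0,s_0)=\hat q(v,v)+2\,\hat q(s_0,v^\perp), \tag{4-2}$$
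and the same identity holds for $q$.

The normal projection at $s_0$ is $\nabla^0$-parallel, and $\nabla^0v=\nabla^0s$ is tangent to the fibre at $s$. Since $Z$ is a compact submanifold of $W$, it follows that:
$$|v^\perp|\leq C|v|^2,\qquad|\nabla^0v^\perp|\leq C|v|\,|\nabla^0v| .$$
As $2p/(p-2)<2r/(r-2)$, the Hölder and Sobolev inequalities give:
$$\|v^\perp\|_{1,p'}\leq C\,\|v\|_{L^{2p/(p-2)}}\|v\|_{1,2}\leq C\,\|v\|_{1,2}^2 .$$
Comparing (4-2) with its counterpart for $q$:
$$\hat q(s,s)-\hat q(s_0,s_0)\geq\big(\tfrac12c-C\|\hat q-q\|\big)\|v\|_{1,2}^2,$$
where $C$ is independent of $s$ and $\tau'$. Finally, $\exp(a)$ is an isomorphism of $W^{1,2}(\mathcal W)$ which preserves the sections of $\mathcal Z$ and commutes with $\Gamma$. So $\exp(a)s_0$ is optimal for $\tau'$. ∎

**4.3 Theorem.** *Let $M$ be a closed connected manifold of dimension $r\geq3$, and let $H\subset O(r)$ be a closed subgroup.*

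(a) *Every connected $H$-structure on $M$ is a uniform limit of optimal $H$-structures homotopic to it. These may be chosen so that every metric sufficiently $C^1$-close to one of theirs also carries an optimal structure in the same homotopy class.*

(b) *Every $H$-structure on $M$ is a uniform limit of harmonic $H$-structures homotopic to it.*

*Proof.* (a) Represent the structure by $(e,s_0)$. By Lemma 4.1, $s_0$ is optimal for $\tau=(e,\nabla^0,U^0)$. By Theorem 3.5 there are Riemannian triples $\tau_j\to\tau$, with coframes $e_j$. Proposition 4.2 gives optimal structures $(e_j,\exp(a_j)s_0)$ with $e_j\to e$ and $a_j\to0$ uniformly. These converge uniformly to the given structure, and so are eventually homotopic to it.

A $C^1$-small change of metric is induced by a $C^1$-small change of $e_j$, and gives a Riemannian triple close to $\tau_j$. Proposition 4.2 applies to this triple as well.

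(b) A component of the given structure is a connected $H'$-structure, where $H'$ has finite index in $H$. Apply (a) to it. Since $G/H'\to G/H$ is an equivariant Riemannian covering, a harmonic $H'$-structure induces a harmonic $H$-structure. ∎

**4.4 Corollary.** *Let $(\phi_0,\xi_0,\eta_0,g_0)$ be an almost contact metric structure on $M$. There are smooth structures $(\phi,\xi,\eta,g)$, homotopic and arbitrarily $C^0$-close to it, such that among all $g$-compatible almost contact structures the energy*
$$\int_M\big(\tfrac14|\bar\nabla J|^2+2|\nabla\xi|^2\big)\,\mathrm{vol}_g$$
*attains its minimum precisely at $(\pm\phi,\pm\xi)$. In particular they solve the harmonic section equations of* [19, Theorem 3.2].

The construction also works in families.

**4.5 Theorem.** *If $H$ is connected, the inclusion of the optimal $H$-structures in the space of all $H$-structures on $M$ is a weak homotopy equivalence for the $C^\infty$ topology.*

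*Proof.* Consider a continuous family of structures, parametrized by a disc $\Delta$ and optimal over $\partial\Delta$. We must deform it, relative to $\partial\Delta$, to a family of optimal structures. After a radial reparametrization it is optimal over a collar of $\partial\Delta$.

The map $e\mapsto(e,s_0)$ from coframes to $H$-structures is a principal bundle over a union of components, with the gauge group of $Q$ as fibre. Since $\Delta$ is contractible, the family may therefore be written $(e_\kappa,s_0)$, $\kappa\in\Delta$.

Let $\theta\colon\Delta\to[0,1]$ vanish near $\partial\Delta$ and equal $1$ outside the collar. With $e=e_\kappa$ and $\theta=\theta(\kappa)$, put:
$$q_\kappa=(1-\theta)\,q_{(e,\nabla^e,0)}+\theta\,q_{(e,\nabla^0,U^0)} .$$
If $\Theta=\nabla^0-\nabla^e$, this is the Dirichlet form of the triple:
$$\tau_\kappa=\Big(e,\ \nabla^e+\theta\Theta,\ \theta U^0+\theta(1-\theta)\sum_a\Theta(e_a)^2\Big).$$
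By Lemma 4.1 and the choice of $\theta$, the section $s_0$ is optimal for every $\tau_\kappa$.

Now carry out §3 with partitions of unity and cut-off functions on $M\times\Delta$. They may be supported away from $M\times\partial\Delta$, since all the tensors to be decomposed vanish near there. No derivative in $\kappa$ is taken, and by compactness each $O(\delta)$ is uniform in $\kappa$. This gives a continuous family of Riemannian triples $\tau'_\kappa$, as close to $\tau_\kappa$ as we please, and equal to it near $\partial\Delta$.

By compactness Proposition 4.2 applies for all $\kappa$ at once. Its normalized solution $a_\kappa\perp\mathfrak k$ is unique, so it is continuous in $W^{1,p}$ and vanishes near $\partial\Delta$. By elliptic estimates it is continuous in $C^\infty$. The optimal family $(e'_\kappa,\exp(a_\kappa)s_0)$ is joined to the original one by linear interpolation of $e$ and $a$. ∎

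**4.6 Example.** Every closed orientable 3-manifold has a harmonic almost contact structure in each homotopy class, with metric arbitrarily close to any given one. This includes the hyperbolic manifolds, which were left out of [19, Example 4.4], although the metric obtained is only close to the hyperbolic one. More generally, taking $H=SO(r-1)$ if $M$ is orientable and $H=O(r-1)$ if not, every homotopy class of nowhere zero vector fields contains a unit field of least energy for some metric.

**4.7 Example.** Theorems 4.3 and 4.5 apply to almost Hermitian, $SU(n)$, $Sp(n)$, $Sp(n)Sp(1)$, $G_2$ and $\mathrm{Spin}(7)$-structures, and to parallelisms. For instance, consider a non-trivial homotopy class on a flat torus in which the infimum of energy is zero, as in [9]. For suitable metrics arbitrarily $C^0$-close to the flat one, that class contains the absolute minimizer.

**Remarks.**

(1) The topology in Theorem 4.3 cannot be strengthened to $C^1$. The weak form of the harmonic section equations involves only first derivatives, so a smooth $C^1$ limit of harmonic structures is harmonic.

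(2) In Corollary 4.4 it is not enough to move the metric alone. Let $M=X\times S^1$ have the product almost contact structure, where $X$ is a compact complex surface. Every compatible metric has the form $g_t+dt^2$, and satisfies $\nabla_\xi\xi=0$ and $\bar\nabla_\xi J=0$. If the structure is harmonic, then by [19, Theorem 3.2] $J$ is harmonic on each $(X,g_t)$. This means that the differential of the Lee form has type $(1,1)$ (see [6]). Being primitive, it is then anti-self-dual, and being exact it vanishes. So $g_t$ is locally conformally Kähler, but some Inoue surfaces have no such metric [1].

(3) For Theorems 4.3(a) and 4.5, the metric on $Z$ need only be invariant under $G$ and $\Gamma$. Thus the coefficients in (2-1) may be replaced by any positive constants.

## 5. Energy Gaps

Following [13], we say that a metric has an *energy gap* if the infimum of energy over the smooth sections of $\mathcal Z$ exceeds the minimum over the $W^{1,2}$ sections. Every $W^{1,2}$ minimizer is then singular. For maps with prescribed boundary values this phenomenon was found by Hardt and Lin [12]. We combine Theorem 3.5 with the cohomological obstruction to smooth approximation [2].

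**5.1 Theorem.** *Let $H=U(n)$, with $r=2n+1\geq3$ or $r=2n\geq4$, and suppose that $M$ admits an $H$-structure. Then the metrics with an energy gap contain a set which is $C^1$-open and $C^0$-dense.*

*Proof.* Here $\Gamma$ is finite. Each component of $Z$ is diffeomorphic to $SO(2l)/U(l)$ for some $l\geq2$, so is simply connected with non-zero second real cohomology. Hence there are a closed 2-form $\omega$ on $Z$ and a smooth map $f\colon S^2\to Z$ such that $\int f^*\omega\neq0$ and $f(0,0,1)=z_0$.

Take a smooth section $s_0$, and trivialize $Q$ over a coordinate ball $O$. Choose a smooth map $w\colon M\to\mathbb R^3$, equal to $(0,0,1)$ outside a compact subset of $O$, such that $0$ is a regular value and $\Sigma=w^{-1}(0)$ is non-empty. Put $s_*=f(w/|w|)$ in $O$, and $s_*=s_0$ elsewhere. Since $\Sigma$ has codimension three, $s_*\in W^{1,2}$.

If $s$ is a strong $W^{1,2}$ limit of smooth sections then $s^*\omega$ is weakly closed in $O$. But $s_*^*\omega$ has non-zero integral over a small sphere linking $\Sigma$. Therefore neither $s_*$ nor any $\gamma s_*$ is such a limit.

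Let $\{\beta_i\}$ be an orthonormal basis of the isotropy algebra of $s_*(x)$, and put:
$$U=\exp(-|w|^{-2})\sum\beta_i^2 .$$
This extends smoothly by zero across $\Sigma$. For $x\notin\Sigma$ and $z\in\mathcal Z_x$ we have $U(z,z)\geq0$, with equality precisely when $z\in\Gamma s_*(x)$, because $H$ is connected.

Given a coframe $e$, let $q_j$ be the Dirichlet form of $(e,\nabla^e,jU)$. We claim that for some positive integer $j$:
$$q_j(s,s)\geq q_j(s_*,s_*)+1/j\qquad\text{for all smooth }s. \tag{5-1}$$
If not, there are smooth sections $s_j$ with $q_j(s_j,s_j)<E_e(s_*)+1/j$. A subsequence converges weakly in $W^{1,2}$, and almost everywhere, to a section $s$ with $U(s,s)=0$. Since $\Gamma$ is finite and $M\setminus\Sigma$ is connected, $s=\gamma s_*$ for a single $\gamma$. Then:
$$\limsup E_e(s_j)\leq E_e(s_*)=E_e(s),$$
so the convergence is strong. This contradiction proves (5-1).

Since $\|s\|_{1,2}^2\leq C(1+q_j(s,s))$, inequality (5-1) persists, with $1/(2j)$ in place of $1/j$, for all forms sufficiently close to $q_j$. By Theorem 3.5 these include the forms of Riemannian triples with coframes arbitrarily close to $e$. They also include all sufficiently $C^1$-small perturbations of those triples. ∎

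Together, Theorems 4.3 and 5.1 show that every $C^0$-neighbourhood of a metric on a closed almost contact manifold of dimension at least three contains two kinds of $C^1$-open set. For metrics of the first kind the minimizer is smooth, unique up to signs, and lies in a homotopy class chosen in advance. For those of the second kind every minimizer is singular.
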